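\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}[1][Proof]{\par\noindent\emph{#1.} }{\hfill$\Box$\par\medskip}

\newcommand{\LJ}{\textbf{LJ}}
\newcommand{\CLJ}{\textbf{CLJ}}
\newcommand{\CLJp}{\ensuremath{\textbf{CLJ}^{+}}}
\newcommand{\Pe}{P_{\exp}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\tow}{\mathsf{tow}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\goal}{\mathsf{q}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\inj}{\mathrm{in}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
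\newcommand{\rl}[3]{\dfrac{#1}{#2}\,\text{\scriptsize #3}}

\title{Cuts Come in Every Depth:\\ The Cut Spectra of Coinductive Horn Clause Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut cannot be eliminated from \CLJ, the coinductive extension of Gentzen's \LJ{} for Horn clause theories. The known counterexample needs only a cut formula with one quantifier. We determine how complex cut formulae may have to be. The \emph{cut depth} of a goal is the least bound on quantifier alternation in cut formulae under which it is provable, with no limit on the number of cuts or on the nesting of implications. We show that one program of eight clauses has goals of every finite cut depth. We then classify all possible behaviours: a function $\Nat\to\Nat\cup\{\infty\}$ lists the cut depths of the goals $\goal(0),\goal(1),\dots$ of some program if and only if it is upper semicomputable. The same holds for quantifier depth, and in the presence of all intuitionistic rules for disjunction and existence. It follows that no terminating method of proposing cut formulae works for all provable goals.
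\end{abstract}

\section{Introduction}\label{sec:intro}

A cut divides a proof into two parts, one that establishes a lemma $\psi$ and one that uses it:
\[
\boxed{\rl{\Gamma\vdash\psi\qquad\Gamma,\psi\vdash\varphi}{\Gamma\vdash\varphi}{Cut}}
\]
The intuitionistic calculus \LJ{} proves the same sequents without this rule \citep{Gentzen69}, so proof search in \LJ{} never has to invent a lemma. Coinduction changes this. For Horn clause theories it takes the form of a rule that assumes the goal,
\[
\boxed{\rl{\Gamma,\varphi\vdash\varphi}{\Gamma\vdash\varphi}{Cofix}}
\]
on condition that the new assumption stays locked until a program clause has been applied. \citet{KRB20} named the resulting calculus \CLJ{} and showed that it needs cut. From the clause $\forall x.\,p(f(x))\to p(x)$, the goal $p(a)$ is provable with a cut on $\forall x.\,p(x)$, but not without cut. Counterexamples of a similar nature are known for cyclic proofs in separation logic \citep{KNTU20,SNK20} and in first-order logic with inductive definitions \citep{OBT21,OK22}.

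Such a counterexample leaves room for a weaker normal form. The lemmas found by the theory exploration methods of \citet{FKSP16} and \citet{KRB20} have a single block of universal quantifiers. One might hope that some bound on quantifiers suffices for all goals, or at least that a bound can be computed from the goal.

In this paper we refute both hopes, and describe exactly what can happen instead. Call the least bound on the quantifier alternation of cut formulae under which a goal is provable its \emph{cut depth}. Unprovable goals have depth $\infty$. Firstly, we show that every finite depth occurs in one fixed program (Theorem~\ref{thm:hier}). Secondly, we show that cut depth obeys no constraint besides the obvious one, namely that the pairs of a goal and a sufficient bound can be enumerated (Theorem~\ref{thm:main}). Three examples show how these results arise.

\paragraph{A Program That Needs Cuts of Every Depth.}
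Take a constant $0$ and a binary symbol $\cdot$, and read $x\cdot y$ as $y+2^x$. Then $s(x):=0\cdot x$ is the successor, and $\bar n:=s^n(0)$ is a numeral. The program $\Pe$ consists of the universal closures of the following clauses.
\begin{align*}
\kappa_1&:\ \nat(0) &
\kappa_5&:\ \red(x,x')\wedge\nat(x')\to\nat(x)\\
\kappa_2&:\ \nat(x)\to\nat(s(x)) &
\kappa_6&:\ \nat(x)\to\tow(x,0)\\
\kappa_3&:\ \red(s(x)\cdot y,\ x\cdot(x\cdot y)) &
\kappa_7&:\ \tow(x\cdot0,k)\to\tow(x,s(k))\\
\kappa_4&:\ \red(x,x')\to\red(x\cdot y,x'\cdot y) &
\kappa_8&:\ \tow(x,k)\wedge\all(s(x),k)\to\all(x,k)
\end{align*}
Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The goal $\tow(\bar n,\bar k)$ counts down from $\exp_k(n)$ to zero. The goal $\all(0,\bar k)$ does so for every $n$, so its derivation is an infinite comb with finite teeth. It can be proved through the lemma $\forall x.\,R_k(x)\to\all(x,\bar k)$, where
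\[
R_0(x)=\nat(x),\qquad R_{j+1}(x)=\forall y.\,R_j(y)\to R_j(x\cdot y).
\]
This lemma has alternation depth $k+1$. We will show that every proof of $\all(0,\bar k)$ has a cut formula of alternation depth at least $k-1$. We will also show that the cut depth rises by at most one from $k$ to $k+1$, so that no depth is skipped.

\paragraph{A True Goal That No Cut Can Reach.}
Add to $\Pe$ the clause
\[
\kappa_9:\ \tow(0,k)\wedge\diag(s(k))\to\diag(k).
\]
The goal $\diag(0)$ has an infinite derivation, so it lies in the greatest Herbrand model. Its $n$-th tooth counts down from $\exp_n(0)$. Section~\ref{sec:growth} shows that the teeth of a provable comb are bounded by a tower of fixed height. Hence $\diag(0)$ has no proof at all.

\paragraph{Turning Unprovability into a Tool.}
A coinductive program cannot normally insist that a search succeeds, since an endless search is also a derivation. Consider, however,
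\[
\kappa_{10}:\ \fin(0,k),\qquad
\kappa_{11}:\ \tow(0,k)\wedge\fin(x,s(k))\to\fin(s(x),k).
\]
For the infinite term $t=\mathrm{fix}\,x.\,s(x)$, the goal $\fin(t,0)$ is unprovable for the same reason as $\diag(0)$. In fact $\fin(t,0)$ is provable exactly when $t$ is a numeral. A program can therefore guess a finite computation, and let its outcome select a goal $\all(0,\bar k)$. In Section~\ref{sec:spectra} we prescribe cut depths in this way.

\section{Background: Terms, Horn Clause Theories and Measures}\label{sec:bg}

We use the syntax of \citet{KRB20}. Terms are simply typed $\lambda$-terms with a fixpoint operator, over a finite first-order signature that contains $0$ and $\cdot$. The symbol $\cdot$ associates to the left. There are infinitely many predicate symbols of each arity, and quantifiers may range over any simple type. We write $\equiv$ for convertibility under $\beta$-reduction and unfolding of fixpoints, and extend it to formulae.

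One may admit all terms, only the guarded terms of \citet{BKL19}, or only terms without fixpoints. We fix any one of these choices, because we need only the following facts. Terms are closed under substitution, and every type has a closed term. The relation $\equiv$ is recursively enumerable (r.e.) and stable under substitution. By confluence, $t\cdot t'\not\equiv0$, and $t_1\cdot t_1'\equiv t_2\cdot t_2'$ implies $t_1\equiv t_2$ and $t_1'\equiv t_2'$. Terms built from $0$ and $\cdot$ alone are called \emph{ground}.

Formulae are built from atoms $A,B,\dots$ with $\wedge,\vee,\to,\forall,\exists$. The $D$- and $G$-formulae are given by
\[
D::=A\mid G\to D\mid D\wedge D\mid\forall x.D,\qquad
G::=A\mid G\wedge G\mid G\vee G\mid\exists x.G\mid D\to G\mid\forall x.G .
\]
A \emph{Horn clause} is a sentence $\forall\vec x.\,\xi\to A$, whose \emph{body} $\xi$ is a conjunction of atoms, or a \emph{fact} $\forall\vec x.\,A$, whose body is empty. Its atoms are first-order, and $A$ is its \emph{head}. A \emph{program} is a finite set of Horn clauses, and a \emph{goal} is a closed atom. A \emph{derivation} is a possibly infinite tree of goals in which each node and its children are, up to $\equiv$, the head and the body of an instance of a clause. Every atom in a derivation that uses only ground terms lies in the greatest Herbrand model.

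\begin{definition}[Alternation depth]
An occurrence of a subformula is positive if it lies in the antecedents of an even number of implications, and negative otherwise. A quantifier occurrence is of universal kind if it is a positive $\forall$ or a negative $\exists$, and of existential kind otherwise. Along a branch of the syntax tree of $\varphi$, the quantifiers fall into maximal blocks of the same kind. The largest number of blocks on a branch is the \emph{alternation depth} $\alt(\varphi)$.
\end{definition}

Thus $\alt$ does not charge for propositional structure or for the length of a block. Our results hold for the following class of measures.

\begin{definition}[Measure]
A \emph{measure} is a computable function $\mu$ from formulae to $\Nat$ such that:
\begin{itemize}
\item[(M1)] $\alt(\varphi)\le\mu(\varphi)$, and $\mu$ is $0$ on atoms and on conjunctions of atoms;
\item[(M2)] $\mu$ does not increase when we pass to a subformula, or replace atoms by atoms;
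\item[(M3)] $\mu$ increases by at most $1$ when we simultaneously replace some atoms by formulae of the shape $\forall y.\,A\to B$.
\end{itemize}
\end{definition}

Alternation depth and ordinary quantifier depth are measures, since the replacement in (M3) adds at most one quantifier to each branch. By (M2), substitution of terms does not increase $\mu$. From now on $\mu$ is an arbitrary fixed measure.

\section{Coinductive Sequent Calculus \CLJ{}; Cut Depth}\label{sec:clj}

Fix a program $P$. A sequent $\Gamma+\Delta\vdash\varphi$ has a multiset $\Gamma$ of ordinary assumptions and a multiset $\Delta$ of locked coinduction hypotheses. The rules are in Figure~\ref{fig:rules}. In \CLJ{}, only $G$-formulae may occur in $\Gamma$ and $\Delta$. We write \CLJp{} for the calculus that drops this restriction and adds the three rules in the last row. Everything below holds for either calculus. The formulae that our constructions add to contexts are $G$-formulae whenever the given ones are.

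\begin{figure}[t]
\centering\small
\fbox{\begin{minipage}{0.95\textwidth}
\begin{gather*}
\rl{\psi\in\Gamma\quad\psi\equiv\varphi}{\Gamma+\Delta\vdash\varphi}{Ax}\qquad
\rl{\Gamma,\Delta+\emptyset\vdash\xi}{\Gamma+\Delta\vdash A}{Res}\qquad
\rl{\Gamma+\Delta,\varphi\vdash\varphi}{\Gamma+\Delta\vdash\varphi}{Cofix}\\[5pt]
\rl{\Gamma+\Delta\vdash\psi\quad\Gamma,\psi+\Delta\vdash\varphi}{\Gamma+\Delta\vdash\varphi}{Cut}\qquad
\rl{\Gamma+\Delta\vdash\varphi_1\quad\Gamma+\Delta\vdash\varphi_2}{\Gamma+\Delta\vdash\varphi_1\wedge\varphi_2}{$\wedge$R}\\[5pt]
\rl{\Gamma,\psi+\Delta\vdash\varphi}{\Gamma+\Delta\vdash\psi\to\varphi}{$\to$R}\qquad
\rl{\Gamma+\Delta\vdash\varphi}{\Gamma+\Delta\vdash\forall x.\varphi}{$\forall$R}\qquad
\rl{\Gamma+\Delta\vdash\varphi[t/x]}{\Gamma+\Delta\vdash\exists x.\varphi}{$\exists$R}\\[5pt]
\rl{\psi_1\wedge\psi_2\in\Gamma\quad\Gamma,\psi_i+\Delta\vdash\varphi}{\Gamma+\Delta\vdash\varphi}{$\wedge$L}\qquad
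\rl{\forall x.\psi\in\Gamma\quad\Gamma,\psi[t/x]+\Delta\vdash\varphi}{\Gamma+\Delta\vdash\varphi}{$\forall$L}\\[5pt]
\rl{\psi_1\to\psi_2\in\Gamma\quad\Gamma+\Delta\vdash\psi_1\quad\Gamma,\psi_2+\Delta\vdash\varphi}{\Gamma+\Delta\vdash\varphi}{$\to$L}\\[5pt]
\rl{\Gamma+\Delta\vdash\varphi_i}{\Gamma+\Delta\vdash\varphi_1\vee\varphi_2}{$\vee$R}\quad
\rl{\psi_1\vee\psi_2\in\Gamma\quad(\Gamma,\psi_i+\Delta\vdash\varphi)_{i=1,2}}{\Gamma+\Delta\vdash\varphi}{$\vee$L}\quad
\rl{\exists x.\psi\in\Gamma\quad\Gamma,\psi+\Delta\vdash\varphi}{\Gamma+\Delta\vdash\varphi}{$\exists$L}
\end{gather*}
\end{minipage}}
\caption{\emph{The rules of \CLJ{} and, with the last row, of \CLJp. In Res, some instance of a clause of $P$ has body $\xi$ and a head convertible to $A$; for facts there is no premise. In $\forall$R and $\exists$L, $x$ is not free in the conclusion.}}
\label{fig:rules}
\end{figure}

\begin{definition}[Cut depth]
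A \emph{$b$-proof} is a proof in which every cut formula has measure at most $b$. A sentence $\varphi$ is \emph{$b$-provable} if $\emptyset+\emptyset\vdash\varphi$ has a $b$-proof. The \emph{cut depth} $\delta_P(A)$ of a goal $A$ is the least $b$ for which $A$ is $b$-provable, and is $\infty$ if there is none.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Every formula in a $b$-proof of a goal has measure at most $b$.
\item Sequents with $b$-proofs are closed under substitution. They are also closed under replacing $\Gamma+\Delta$ by $\Gamma'+\Delta'$, if every member of $\Gamma$ occurs in $\Gamma'$ and every member of $\Delta$ occurs in $\Gamma'$ or $\Delta'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Reading the rules upwards, every formula is a conjunction of atoms or an instance of a subformula of a cut formula. So (1) follows from (M1) and (M2). Part (2) is an induction on the proof, renaming eigenvariables.
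\end{proof}

\citet{KRB20} keep the program in a third context $\Gamma_T$, with its own structural and left rules. Their implication rule for $\Gamma_T$ unlocks $\Delta$ in the premise that proves the body, and adds the head to $\Gamma_T$ in the other premise. The two presentations give the same cut depths. Indeed, Res is derivable there without cut, by contraction, instantiation, that implication rule and an axiom. Conversely, every member of $\Gamma_T$ is an atom or a partial instance of a clause. We keep the atoms in $\Gamma$ and drop the rest. An atom that enters $\Gamma_T$ is introduced by a cut whose left premise ends in Res. An axiom on a non-atomic member of $\Gamma_T$ is replaced by $\forall$R, $\to$R, Res and Ax, and structural rules are covered by Lemma~\ref{lem:basic}(2). The only new cuts are atomic, and have measure $0$.

We can now state the two main results.

\begin{theorem}[Every cut depth occurs]\label{thm:hier}
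Let $\alpha(k)=\delta_{\Pe}(\all(0,\bar k))$. Then $k-1\le\alpha(k)\le k+1$, the difference $\alpha(k)-k$ is eventually constant, and $\alpha$ takes every value $b\ge1$. In particular, for every $b\ge 0$ some goal of $\Pe$ has a $(b+1)$-proof but no $b$-proof.
\end{theorem}

\begin{theorem}[Cut spectra]\label{thm:main}
For a function $\rho:\Nat\to\Nat\cup\{\infty\}$ the following are equivalent.
\begin{enumerate}
\item $\rho$ is upper semicomputable, that is, $\{(n,b)\in\Nat^2\mid\rho(n)\le b\}$ is r.e.
\item There is a program $P$ with $\delta_P(\goal(\bar n))=\rho(n)$ for all $n$.
\end{enumerate}
Moreover, $P$ can be chosen so that every $\goal(\bar n)$ lies in its greatest Herbrand model, and has a cut-free proof when $\rho(n)=0$.
\end{theorem}

Both are proved in Section~\ref{sec:spectra}. There we need to take a proof apart without raising its cut depth. The next lemma does this with a variant of the slash of \citet{Kleene62}.

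\begin{lemma}[Inversion]\label{lem:inv}
If a goal $A$ is $b$-provable, then some closed instance of a clause has a head convertible to $A$ and only $b$-provable atoms in its body.
\end{lemma}
\begin{proof}
We define which sentences are \emph{slashed}, and call a sentence \emph{good} if it is slashed and $b$-provable. An atom is slashed if it satisfies the conclusion of the lemma. A conjunction is slashed if both conjuncts are, and $\forall x.\varphi$ is slashed if all closed instances of $\varphi$ are. A disjunction is slashed if one disjunct is good, and $\exists x.\varphi$ is slashed if some closed instance of $\varphi$ is good. Finally, $\psi\to\varphi$ is slashed if $\varphi$ is slashed whenever $\psi$ is good. These notions respect $\equiv$.

Let $\Gamma+\Delta\vdash\varphi$ occur in the given proof, and let $\sigma$ substitute closed terms for all variables. Suppose that the members of $\Gamma\sigma$ are good and those of $\Delta\sigma$ are $b$-provable. We claim that $\varphi\sigma$ is good. First note:
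\begin{quote}
$(*)$ if $\Gamma+\Delta\vdash\chi$ has a $b$-proof, then $\chi\sigma$ is $b$-provable.
\end{quote}
This follows from Lemma~\ref{lem:basic}: substitute, move $\Delta$ into $\Gamma$, and cut the assumptions away. In particular $\varphi\sigma$ is $b$-provable. We show that it is slashed by induction on the subproof.

Ax, Cut and the right rules follow from the definition and the induction hypothesis. In $\wedge$L, $\forall$L and $\to$L, the new assumption is slashed by the definition, using the induction hypothesis for the first premise of $\to$L. It is $b$-provable by $(*)$, applied to the same rule followed by Ax. In $\vee$L and $\exists$L the definition supplies a good disjunct or instance. In Cofix the new member of $\Delta$ is $b$-provable by $(*)$, so the induction hypothesis applies. In Res, the body is $b$-provable by $(*)$ for the premise, whose assumptions are all $b$-provable. Each of its atoms is then $b$-provable by a cut of measure $0$, so the head is slashed. The claim for the end sequent is the lemma.
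\end{proof}

\section{Shallow Cuts Can Only Count So Far}\label{sec:growth}

A program \emph{extends} $\Pe$ if it results from adding clauses whose head predicates do not occur in $\Pe$. Fix such a program. Atoms with predicate $\nat$, $\red$ or $\tow$ are called \emph{tasks}. Only $\kappa_1,\dots,\kappa_7$ have tasks as heads, and their bodies consist of tasks. In this section we identify convertible sentences.

\begin{definition}[Spine]
A \emph{spine} is a sequence $S_0,S_1,\dots$ of distinct goals that are not tasks, together with numbers $m_i,k_i$, such that every closed clause instance with head $S_i$ has the body $\tow(\bar m_i,\bar k_i)\wedge S_{i+1}$.
\end{definition}

\begin{theorem}[Growth]\label{thm:growth}
Suppose that the first goal $S_0$ of a spine has a proof whose cut formulae have alternation depth at most $a$. Then there is a polynomial $p$ such that
\[
\exp_{k_n}(m_n)\le\exp_{a+1}(p(n))\qquad\text{for all }n.
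\]
\end{theorem}

The argument rests on three ideas. The first two are independent of the given proof.

\paragraph{Idea 1: Tasks terminate, but they have many bottlenecks.}
Let $M_0=O_0$ be the set of all closed tasks. Let $M_{j+1}$ consist of the heads of those closed instances of $\kappa_1,\dots,\kappa_7$ whose body atoms all lie in $M_j$. Let $O_{j+1}$ consist of the heads of those among these instances that have a body atom in $O_j$. Informally, a task in $M_j$ survives $j$ layers of resolution, and a task in $O_j$ can do so while leaving a subgoal open. Both sequences decrease, $O_j\subseteq M_j$, and a task with a finite derivation lies in every $M_j$.

\begin{lemma}\label{lem:task}
For all $m$ and $k$, the task $\tow(\bar m,\bar k)$ has a finite derivation and lies outside $O_j$ for some $j$. There are $\exp_k(m)+1$ distinct atoms, each of which occurs in all its finite derivations.
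\end{lemma}
\begin{proof}
Every ground term has the form $t=0\cdot t_1\cdots t_l$. If $l\ge2$, its \emph{reduct} is $t_1\cdot(t_1\cdot t_2)\cdot t_3\cdots t_l$. For the reduct $t'$, the atom $\red(t,t')$ has a finite derivation by $\kappa_3$ and $\kappa_4$. These are the only clauses for $\red$. Induction on $t$ therefore shows, for every $j$ at least the size of $t$ and every closed $t'$, that $\red(t,t')\notin O_j$, and that $\red(t,t')\in M_j$ only if $l\ge2$ and $t'$ is the reduct.

The \emph{next term} after $t$ is $t_1$ if $l=1$, and the reduct if $l\ge2$. Let $T_0$ be the set of ground terms from which passing to next terms leads to $0$, and let
\[
T_{i+1}=\{t\text{ ground}\mid t\cdot t'\in T_i\text{ for all }t'\in T_i\}.
\]
Each $T_i$ contains $0$, is closed under $s$, and contains every term whose reduct it contains. This is clear for $T_0$. It passes from $T_i$ to $T_{i+1}$ because $0\cdot t'=s(t')$, the reduct of $s(t)\cdot t'$ is $t\cdot(t\cdot t')$, and the reduct of $t\cdot t'$ is $\hat t\cdot t'$ whenever $t$ has a reduct $\hat t$. By induction on terms, every ground term lies in every $T_i$, and in particular in $T_0$.

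For $j$ at least the size of $t$, an instance with head $\nat(t)$ and body in $M_j$ must be $\kappa_1$ if $l=0$, $\kappa_2$ if $l=1$, and $\kappa_5$ with the reduct if $l\ge2$. By induction on the number of steps from $t$ to $0$, the atom $\nat(t)$ has a finite derivation and lies outside some $O_j$. Moreover, each of its finite derivations contains $\nat(t')$ for every $t'$ on the way from $t$ to $0$.

Put $|0|=0$ and $|t\cdot t'|=|t'|+2^{|t|}$. Taking the reduct preserves this number, and passing from $s(t)$ to $t$ lowers it by one. So at least $|t|+1$ distinct terms lie on the way from $t$ to $0$. Finally, $\kappa_7$ and $\kappa_6$ lead deterministically from $\tow(\bar m,\bar k)$ to $\nat(t)$ for $t=\bar m\cdot0\cdots0$ with $k$ zeros, and $|t|=\exp_k(m)$.
\end{proof}

\paragraph{Idea 2: A few shallow questions cannot locate a bottleneck.}
Here we work with classical formulae, built from literals with finite conjunctions, finite disjunctions, $\forall$ and $\exists$. Negation is defined by De Morgan's laws, and $\top$ is the empty conjunction. A \emph{prime} is a literal or a formula that begins with a quantifier. A \emph{$\forall$-sentence} is a sentence that begins with $\forall$. Fix a finite family $\mathcal K$ of truth assignments to closed atoms.

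A \emph{position} $X$ is a set of closed literals and $\forall$-sentences. It \emph{affirms} a literal or a $\forall$-sentence if it contains it. It affirms a conjunction if it affirms all conjuncts, a disjunction if it affirms some disjunct, and $\exists x.\chi$ if it affirms $\chi[t/x]$ for some closed $t$. It \emph{denies} $\chi$ if it affirms $\neg\chi$, and \emph{decides} $\chi$ if it affirms or denies it. These properties persist when $X$ grows.

A position is \emph{tenable} if it denies none of its $\forall$-sentences, and at least two members of $\mathcal K$ satisfy all its literals. By induction on $\wedge$ and $\vee$, a tenable position never both affirms and denies a sentence. Likewise, a position decides a sentence as soon as it decides its outermost primes.

\begin{definition}[Safe positions]
A position is \emph{$(a,0)$-safe} if it is tenable and its members have alternation depth at most $a$. It is \emph{$(a,r+1)$-safe} if, in addition, every closed prime of alternation depth at most $a$ is decided by some $(a,r)$-safe position that contains it.
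\end{definition}

Safety for $r+1$ implies safety for $r$, by induction on $r$. One may think of a respondent who can face $r$ further questions. The next lemma expresses the usual cost of cut elimination, one exponential per alternation, from the respondent's side.

\begin{lemma}\label{lem:game}
If $|\mathcal K|\ge2^{\exp_a(r)+1}$, then the empty position is $(a,r)$-safe.
\end{lemma}
\begin{proof}
A set of literals that is satisfied by at least $2^{r+1}$ members of $\mathcal K$ is $(0,r)$-safe: answer each question as the majority of these members does. It remains to show that $(a,2^r)$-safety implies $(a+1,r)$-safety. This is the case $Y=\emptyset$, $l=0$ of the following claim, which we prove by induction on $r$.
\begin{quote}
Let $X$ be $(a,h)$-safe, and let $l\ge0$ and $h-l\ge2^r$. Let $Y$ be a set of $\forall$-sentences of alternation depth exactly $a+1$, none of which is denied by any $(a,l)$-safe extension of $X$. Then $X\cup Y$ is $(a+1,r)$-safe.
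\end{quote}
Suppose that $X\cup Y$ denies one of its $\forall$-sentences $\chi$. The sentence $\neg\chi$ begins with $\exists$, so its subformulae that begin with $\forall$ have alternation depth at most $a$. Hence $X$ alone denies $\chi$. This is impossible for $\chi\in X$, as $X$ is tenable, and for $\chi\in Y$, as $X$ is $(a,l)$-safe. So $X\cup Y$ is tenable, which settles $r=0$.

Let $r>0$, and let $\theta$ be a closed prime. If $\alt(\theta)\le a$, some $(a,h-1)$-safe $X'\supseteq X$ decides $\theta$, and we apply the induction hypothesis to $(X',Y,h-1,l)$. If $\alt(\theta)=a+1$, we may assume, by negating it, that $\theta$ is a $\forall$-sentence. Put $m=l+2^{r-1}$. If some $(a,m)$-safe $X'\supseteq X$ denies $\theta$, apply the induction hypothesis to $(X',Y,m,l)$. Otherwise apply it to $(X,Y\cup\{\theta\},h,m)$. In each case we obtain an $(a+1,r-1)$-safe extension of $X\cup Y$ that decides $\theta$.
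\end{proof}

\paragraph{Idea 3: A coinductive proof yields a short interrogation.}
Fix a proof $\pi_0$ of $S_0$ as in Theorem~\ref{thm:growth}. By Lemma~\ref{lem:basic}(1) for the measure $\alt$, all its formulae have alternation depth at most $a$. Fix $n$ and put $N=n+1$. To reach the $n$-th task, it suffices to unfold each Cofix $N$ times. Inside the task, however, guardedness alone gives no useful bound on the number of unfoldings. We obtain one by evaluating $\pi_0$ in finite domains.

To each formula we assign a finite poset $\Dom(\varphi)$ with a least element $\bot$. For atoms it is $\{0<1\}$. For $\wedge$ it is the product, and for $\to$ it is the set of monotone maps, ordered pointwise. We put $\Dom(\forall x.\varphi)=\Dom(\varphi)$. The poset $\Dom(\exists x.\varphi)$ consists of copies $\inj(d)$ of the elements of $\Dom(\varphi)$, above a new least element. Similarly, $\Dom(\varphi_1\vee\varphi_2)$ consists of disjoint copies $\inj_i(d)$ of the elements of $\Dom(\varphi_i)$, above a new least element. These posets depend neither on terms nor on $n$. If $d$ belongs to the domain of a conjunction of atoms, $\min d$ is the least of its components.

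Let $\pi$ be a subproof of $\pi_0$ that ends in $\Gamma+\Delta\vdash\varphi$, with immediate subproofs $\pi_1,\pi_2$. An \emph{environment} $e$ gives each occurrence of a formula $\psi$ in $\Gamma$ or $\Delta$ a value $e(\psi)\in\Dom(\psi)$. For each \emph{stage} $u\in\{0,\dots,N\}$ we define $\val{\pi}_u(e)\in\Dom(\varphi)$ by recursion on $\pi$.
\begin{itemize}
\item Ax returns the value of the assumption used. The rule $\wedge$R forms a pair, $\to$R forms the map $d\mapsto\val{\pi_1}_u(e,d)$, $\forall$R returns the value of its premise, and $\exists$R and $\vee$R inject it.
\item The rules $\wedge$L, $\forall$L, $\to$L and Cut return the value of their last premise at stage $u$. The new assumption receives, respectively, the chosen component of $d$, the value $d$, the value $d(\val{\pi_1}_u(e))$, and the value $\val{\pi_1}_u(e)$. Here $d$ is the value of the principal formula.
\item The rules $\exists$L and $\vee$L return $\bot$ if the principal formula has value $\bot$. If it has value $\inj(d)$ or $\inj_i(d)$, they evaluate the corresponding premise with $d$ for the new assumption.
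\item Res returns $1$ for a fact. Otherwise, if the head is a task, it returns $\min\val{\pi_1}_N(e)$. For any other head it returns $\min\val{\pi_1}_{u+1}(e)$ if $u<N$, and $1$ if $u=N$.
\item For Cofix, $\val{\pi}_N(e)$ is the least fixed point of $d\mapsto\val{\pi_1}_N(e,d)$. For $u<N$ we put $\val{\pi}_u(e)=\val{\pi_1}_u(e,\val{\pi}_{u+1}(e))$.
\end{itemize}
Every operation used is monotone in $e$, so the definition is legitimate.

\begin{lemma}\label{lem:adequacy}
$\val{\pi_0}_0=1$.
\end{lemma}
\begin{proof}
For $j\le\omega$ we define a relation $d\Vdash_j\varphi$ between values and sentences. For a task $A$ and finite $j$, let $1\Vdash_jA$ mean $A\in M_j$, and let $0\Vdash_jA$ mean $A\in O_j$. Let $d\Vdash_\omega A$ mean that $d\Vdash_jA$ for all finite $j$. For any other atom, $d\Vdash_jA$ always holds, except when $j=\omega$, $d=0$ and $A$ is on the spine. Further:
\begin{itemize}
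\item conjunctions are treated componentwise;
\item $f\Vdash_j\psi\to\varphi$ if $d\Vdash_i\psi$ implies $f(d)\Vdash_i\varphi$, for all $i\le j$ and all $d$;
\item $d\Vdash_j\forall x.\varphi$ if $d\Vdash_j\varphi[t/x]$ for all closed $t$;
\item $\inj(d)\Vdash_j\exists x.\varphi$ if $d\Vdash_j\varphi[t/x]$ for some closed $t$, and $\inj_i(d)\Vdash_j\varphi_1\vee\varphi_2$ if $d\Vdash_j\varphi_i$; in these two cases $\bot$ is not related.
\end{itemize}
The relation persists when $j$ decreases. Let $\pi$ end in $\Gamma+\Delta\vdash\varphi$, and let $\sigma$ be a closing substitution. Assume that
\begin{itemize}
\item $e(\psi)\Vdash_j\psi\sigma$ for $\psi\in\Gamma$;
\item $e(\psi)\Vdash_i\psi\sigma$ for $\psi\in\Delta$ and all $i<j$, and also for $i=j$ if $u<N$.
\end{itemize}
We show $\val{\pi}_u(e)\Vdash_j\varphi\sigma$ by induction on $\pi$. The assumptions persist when $j$ decreases or $u$ increases. So Ax, Cut and the logical rules follow directly from the definitions.

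\emph{Res with a task as head.} An instance of a fact lies in every $M_i$. For other clauses, take a finite $i<j$. All of $\Gamma,\Delta$ is related at $i$, so $\val{\pi_1}_N(e)\Vdash_i\xi\sigma$. Thus the body lies in $M_i$, and has an atom in $O_i$ if the minimum is $0$. Hence the value of $\pi$ is related to the head at $i+1$. This suffices, since $\Vdash_0$ is trivial on atoms.

\emph{Res with another head.} There is something to prove only if $j=\omega$, $u<N$ and the head is some $S_i$. Then all of $\Gamma,\Delta$ is related at $\omega$, so $\val{\pi_1}_{u+1}(e)\Vdash_\omega\tow(\bar m_i,\bar k_i)\wedge S_{i+1}$. The first component is $1$ by Lemma~\ref{lem:task}, and the second is $1$ by definition.

\emph{Cofix.} Let $u=N$, and let $c=\val{\pi_1}_N(e,c)$ be the value of $\pi$. If $i\le j$ and $c\Vdash_{i'}\varphi\sigma$ for all $i'<i$, then the induction hypothesis gives $c\Vdash_i\varphi\sigma$. So $c\Vdash_j\varphi\sigma$ by induction on $i$. For $u<N$, downward induction on $u$ gives $\val{\pi}_{u+1}(e)\Vdash_j\varphi\sigma$, and the induction hypothesis for $\pi_1$ applies.

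For the end sequent we obtain $\val{\pi_0}_0\Vdash_\omega S_0$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
We use a copy $A_w$ of each atom $A$ for each \emph{world} $w\in\{0,\dots,N\}$, and write $w^+=\min(w+1,N)$. For each of the $\exp_{k_n}(m_n)+1$ atoms $B$ that Lemma~\ref{lem:task} provides for $\tow(\bar m_n,\bar k_n)$, define an assignment $K_B$ as follows. If $A$ is a task, $A_w$ is true when $A$ has a finite derivation that avoids $B$. If $A$ is not a task, $A_w$ is false when $A=S_i$ with $w\le i\le n$, and true otherwise. Let $\mathcal K$ be the family of these assignments. The truth of a task does not depend on the world, and:
\begin{itemize}
\item[(K1)] $\tow(\bar m_n,\bar k_n)$ is false in every member of $\mathcal K$;
\item[(K2)] a closed instance of $\kappa_1,\dots,\kappa_7$ can fail in $K_B$ only if its head is $B$, so it fails in at most one member.
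\end{itemize}

For $d\in\Dom(\varphi)$ we define a classical formula $[\varphi]^d_w$. It is $\top$ if $d=\bot$, and otherwise it is $\bigwedge_{v=w}^N\langle\varphi\rangle^d_v$, where
\begin{align*}
\langle A\rangle^1_v&=A_v, &
\langle\psi\to\varphi\rangle^f_v&=\textstyle\bigwedge_{d\in\Dom(\psi)}\bigl(\neg[\psi]^d_v\vee[\varphi]^{f(d)}_v\bigr),\\
\langle\forall x.\varphi\rangle^d_v&=\forall x.[\varphi]^d_v, &
\langle\varphi_1\wedge\varphi_2\rangle^{(d_1,d_2)}_v&=[\varphi_1]^{d_1}_v\wedge[\varphi_2]^{d_2}_v,\\
\langle\exists x.\varphi\rangle^{\inj(d)}_v&=\exists x.[\varphi]^d_v, &
\langle\varphi_1\vee\varphi_2\rangle^{\inj_i(d)}_v&=[\varphi_i]^d_v.
\end{align*}
This translation commutes with substitution and does not increase alternation depth. For a formula $\varphi$ of $\pi_0$, the number of outermost primes of $[\varphi\sigma]^d_w$ is bounded by a polynomial in $n$ that depends only on $\pi_0$. A position that affirms $[\varphi]^d_w$ also affirms $[\varphi]^d_v$ for $w\le v\le N$. If it denies $[\varphi]^d_w$, then $d\ne\bot$ and it denies $\langle\varphi\rangle^d_v$ for some $v\ge w$.

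A position \emph{refutes} a subproof $\pi$ of $\Gamma+\Delta\vdash\varphi$ if there are a closing substitution $\sigma$, an environment $e$, a stage $u$ and a world $w\ge u$ such that the position
\begin{itemize}
\item affirms $[\psi\sigma]^{e(\psi)}_w$ for $\psi\in\Gamma$, and $[\psi\sigma]^{e(\psi)}_{w^+}$ for $\psi\in\Delta$;
\item denies $[\varphi\sigma]^{d}_w$, where $d=\val{\pi}_u(e)$.
\end{itemize}
The first condition persists when $w$ increases.

\emph{Claim.} If a tenable position $X$ refutes $\pi$, there are $O(N)$ translations of instances of formulae of $\pi_0$ such that every tenable extension of $X$ that decides them refutes an immediate subproof of $\pi$. In particular, $\pi$ is not a leaf.

We say that we \emph{ask} these sentences, and go through the rules.

\emph{Ax.} Here $X$ would affirm and deny the same sentence.

\emph{Right rules.} Choose $v\ge w$ such that $X$ denies $\langle\varphi\sigma\rangle^d_v$, and move to the world $v$. For $\wedge$R, $\vee$R, $\to$R and $\forall$R, this denial supplies the premise, the value of the new assumption, or the closed term for the eigenvariable that a refutation needs. For $\exists$R, ask the translation of the succedent of the premise. Affirming it would affirm the denied existential sentence, so it is denied.

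\emph{Left rules and Cut.} Suppose first that the principal formula of a left rule has value $\bot$. For $\exists$L and $\vee$L this is impossible, as $d\neq\bot$. For the other left rules the new assumption translates to $\top$, so the last premise is refuted. Now suppose that the value is not $\bot$. For $\wedge$L, $\vee$L and $\exists$L, the affirmed translation of the principal formula supplies the new assumption. For $\forall$L, ask the translation of the instance, which a tenable position cannot deny. For $\to$L and for Cut, ask the translation at $w$ of the succedent of $\pi_1$, with value $\val{\pi_1}_u(e)$. If it is denied, then $\pi_1$ is refuted. If it is affirmed, then so is the translation of the new assumption of $\pi_2$, and $\pi_2$ is refuted.

\emph{Res with a task $A$ as head.} We have $d=1$, and $X$ contains $\neg(A\sigma)_v$ for some $v$. By (K2) and tenability the clause is not a fact. All components of $d'=\val{\pi_1}_N(e)$ are $1$. Ask $[\xi\sigma]^{d'}_N$. If it were affirmed, the clause instance would fail in two members of $\mathcal K$, contrary to (K2). So $\pi_1$ is refuted at stage and world $N$.

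\emph{Res with another head $A$.} Again $d=1$, and $X$ contains $\neg(A\sigma)_v$ for some $v\ge w$. Hence $A\sigma=S_i$ with $u\le w\le v\le i\le n$. Therefore $u<N$, the body is $\xi\sigma=\tow(\bar m_i,\bar k_i)\wedge S_{i+1}$, and $\val{\pi_1}_{u+1}(e)=(1,1)$. Ask $[\xi\sigma]^{(1,1)}_{v+1}$. If $i=n$, its first conjunct cannot be affirmed, by (K1). If $i<n$, its second conjunct cannot be affirmed, because $v+1\le i+1\le n$. So it is denied. Since $v+1\ge w^+$, the unlocked assumptions are affirmed at $v+1$, and $\pi_1$ is refuted at stage $u+1$ and world $v+1$.

\emph{Cofix.} For $0\le i\le N-u$ put $d_i=\val{\pi}_{u+i}(e)$ and $w_i=\min(w+i,N)$, and ask $\chi_i=[\varphi\sigma]^{d_i}_{w_i}$. Put also $c_0=\bot$ and $c_{i+1}=\val{\pi_1}_N(e,c_i)$, and ask all the sentences $[\varphi\sigma]^{c_i}_N$. There are at most $|\Dom(\varphi)|$ of the latter. We know that $\chi_0$ is denied. If some $\chi_i$ is denied and $\chi_{i+1}$ is affirmed, then $\pi_1$ is refuted at stage $u+i$ and world $w_i$, with the value $d_{i+1}$ for the coinduction hypothesis. Otherwise $\chi_{N-u}$ is denied. This is the translation at world $N$ for the least fixed point, which is one of the $c_i$, while the translation for $c_0$ is $\top$. So for some $i$ the translation for $c_i$ is affirmed and that for $c_{i+1}$ is denied. Then $\pi_1$ is refuted at stage and world $N$, with the value $c_i$. This proves the claim.

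Now start from the empty position and ask $[S_0]^1_0$. A tenable position cannot affirm it, because $(S_0)_0$ is false throughout $\mathcal K$. By Lemma~\ref{lem:adequacy}, its denial refutes $\pi_0$. Applying the claim repeatedly moves up a branch of $\pi_0$. This takes at most $p_0(n)$ questions about primes of alternation depth at most $a$, for a polynomial $p_0$ that depends only on $\pi_0$. If the empty position were $(a,p_0(n))$-safe, we would reach a tenable position that refutes a leaf, which is impossible. Lemma~\ref{lem:game} therefore gives
\[
\exp_{k_n}(m_n)<|\mathcal K|<2^{\exp_a(p_0(n))+1}\le\exp_{a+1}(p_0(n)+1).
\]
\end{proof}

\section{The Cut Hierarchy and Its Spectra}\label{sec:spectra}

Theorem~\ref{thm:growth} shows that cut depths are unbounded, but is too coarse to separate adjacent depths. We close this gap by interpreting $\Pe$ in itself. The point is that the interpretation applies to an arbitrary proof, including an optimal one that we cannot name.

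\begin{lemma}[Lifting]\label{lem:lift}
$\alpha(0)\le1$, and $\alpha(k+1)\le\alpha(k)+1$.
\end{lemma}
\begin{proof}
The formula $\lambda=\forall x.\,\nat(x)\to\all(x,0)$ has measure at most $1$ by (M1) and (M3). To prove it, apply Cofix, $\forall$R, $\to$R, and Res with $\kappa_8$. This leaves
\[
\nat(x),\lambda+\emptyset\vdash\tow(x,0)\wedge\all(s(x),0).
\]
The first conjunct follows by $\kappa_6$, and the second by $\lambda$ and $\kappa_2$. A cut on $\lambda$, together with $\kappa_1$, proves $\all(0,0)$. Hence $\alpha(0)\le1$.

Define $\varphi^*$ by replacing atoms as follows, with $y$ fresh, and leaving all other atoms unchanged:
\[
\nat(t)^*=\forall y.\,\nat(y)\to\nat(t\cdot y),\qquad
\tow(t,t')^*=\tow(t,s(t')),\qquad
\all(t,t')^*=\all(t,s(t')).
\]
This map commutes with substitution, and preserves $\equiv$ and the classes $D$ and $G$. It raises $\mu$ by at most $1$. Apply it to every formula in a $b$-proof of $\all(0,\bar k)$. Every inference other than Res remains valid, and so does Res for $\kappa_3,\kappa_4,\kappa_7,\kappa_8$. In the remaining cases we must derive $\Gamma^*+\Delta^*\vdash A^*$ from $\Gamma^*,\Delta^*+\emptyset\vdash\xi^*$. Once a first Res has unlocked $\Delta^*$, we may assume $\xi^*$, by Lemma~\ref{lem:basic}(2) and a cut of measure at most $1$. We keep the variable names of the clauses for their instances.
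\begin{itemize}
\item $\kappa_1$: apply $\forall$R and $\to$R. Then $\nat(0\cdot y)$ follows from $\nat(y)$ by $\kappa_2$.
\item $\kappa_2$: apply $\forall$R and $\to$R, and resolve $\nat(s(x)\cdot y)$ by $\kappa_5$. The subgoal $\red(s(x)\cdot y,\,x\cdot(x\cdot y))$ is an instance of $\kappa_3$. The subgoal $\nat(x\cdot(x\cdot y))$ follows from $\nat(y)$ by two uses of $\xi^*=\nat(x)^*$.
\item $\kappa_5$: apply $\forall$R and $\to$R, and resolve $\nat(x\cdot y)$ by $\kappa_5$. The subgoals $\red(x\cdot y,x'\cdot y)$ and $\nat(x'\cdot y)$ follow from $\xi^*=\red(x,x')\wedge\nat(x')^*$, using $\kappa_4$ and $\nat(y)$.
\item $\kappa_6$: resolve $\tow(x,s(0))$ by $\kappa_7$ and then by $\kappa_6$. The subgoal $\nat(x\cdot0)$ follows from $\xi^*=\nat(x)^*$ and $\kappa_1$.
\end{itemize}
The result is a $(b+1)$-proof of $\all(0,s(\bar k))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hier}]
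Lemma~\ref{lem:lift} gives $\alpha(k)\le k+1$. The goals $S_i=\all(\bar\imath,\bar k)$ form a spine with $m_i=i$ and $k_i=k$. By (M1) and Theorem~\ref{thm:growth}, there is a polynomial $p$ with $\exp_k(n)\le\exp_{\alpha(k)+1}(p(n))$ for all $n$. This forces $k\le\alpha(k)+1$.

By Lemma~\ref{lem:lift}, $\alpha(k)-k$ is non-increasing. It is bounded below by $-1$, so it is eventually constant. Finally, $\alpha$ starts at most at $1$, is unbounded, and rises by at most $1$ in each step. So it takes every value $b\ge1$.
\end{proof}

For $b\ge1$, let $\gamma(b)$ be the least $k$ with $\alpha(k)=b$. By Theorem~\ref{thm:hier}, $\gamma(b)-b$ is eventually constant. Hence $\gamma$ is primitive recursive. Before using it we need two more observations.

\begin{lemma}\label{lem:cons}
If $P$ extends $\Pe$, then $\delta_P(\all(0,\bar k))=\alpha(k)$.
\end{lemma}
\begin{proof}
A proof from $\Pe$ is a proof from $P$. Conversely, in a proof from $P$, replace every atom whose predicate does not occur in $\Pe$ by $\nat(0)$. Replace every Res for an added clause, together with the subproof above it, by Res for $\kappa_1$. All other inferences remain valid, and no measure increases, by (M2).
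\end{proof}

\begin{lemma}[Finiteness test]\label{lem:fin}
Let $P$ extend $\Pe$, and let $\kappa_9,\kappa_{10},\kappa_{11}$ be its clauses for $\diag$ and $\fin$. Then $\diag(0)$ is unprovable. For a closed term $t$, the goal $\fin(t,0)$ has a cut-free proof if $t$ is convertible to a numeral, and is unprovable otherwise.
\end{lemma}
\begin{proof}
For any $a$ and any polynomial $p$ we have $\exp_n(0)>\exp_{a+1}(p(n))$ for large $n$. So by Theorem~\ref{thm:growth}, no spine with $m_i=0$ and $k_i=i$ begins with a provable goal. The goals $\diag(\bar\imath)$ form such a spine.

If $t$ is convertible to a numeral, $\fin(t,0)$ has a finite derivation by Lemma~\ref{lem:task}. Any finite derivation gives a cut-free proof by Res and $\wedge$R. Conversely, let $\fin(t,0)$ be provable, and apply Lemma~\ref{lem:inv} repeatedly. If we reach $\kappa_{10}$, then $t$ is convertible to a numeral. If we never do, we obtain closed terms $t=t_0,t_1,\dots$ with $t_i\equiv s(t_{i+1})$. Then the goals $\fin(t_i,\bar\imath)$ form a spine of the excluded kind.
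\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (2)$\Rightarrow$(1), enumerate all proofs, together with witnesses for their conversions, and compute the measures of their cut formulae.

For (1)$\Rightarrow$(2), choose a primitive recursive relation $Q$ such that $\rho(n)\le b$ if and only if $Q(n,b,c)$ holds for some $c$. With a primitive recursive pairing bijection, define
\[
F(n,\langle b,c\rangle)=
\begin{cases}
0&\text{if $Q(n,b,c)$ fails,}\\
1&\text{if $Q(n,b,c)$ holds and $b=0$,}\\
\gamma(b)+2&\text{if $Q(n,b,c)$ holds and $b\ge1$.}
\end{cases}
\]
The function $F$ is primitive recursive. Give each function in its definition a fresh predicate, with the usual clauses. The initial functions have the facts $f(\vec x,0)$, $f(x,s(x))$ and $f(\vec x,x_i)$. Composition and recursion have the clauses
\begin{gather*}
g_1(\vec x,y_1)\wedge\dots\wedge g_l(\vec x,y_l)\wedge h(\vec y,z)\to f(\vec x,z),\\
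g(\vec x,z)\to f(0,\vec x,z),\qquad
f(y,\vec x,z')\wedge h(y,\vec x,z',z)\to f(s(y),\vec x,z).
\end{gather*}
For numerals as inputs, the atom with the correct output has a finite derivation. Conversely, a provable atom with numerals as inputs has an output convertible to the correct numeral. Both statements follow by induction on the definition and on the recursion argument, the second by Lemma~\ref{lem:inv}. Write $\mathsf f$ for the predicate of $F$.

Let $P$ consist of $\Pe$, $\kappa_9,\kappa_{10},\kappa_{11}$, the clauses just described, and
\begin{align*}
\kappa_{12}&:\ \fin(z,0)\wedge\mathsf f(x,z,s(0))\to\goal(x),\\
\kappa_{13}&:\ \fin(z,0)\wedge\mathsf f(x,z,s(s(k)))\wedge\all(0,k)\to\goal(x),\\
\kappa_{14}&:\ \diag(0)\to\goal(x).
\end{align*}
This program extends $\Pe$. By $\kappa_{14}$, $\kappa_9$ and Lemma~\ref{lem:task}, every $\goal(\bar n)$ lies in its greatest Herbrand model.

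Suppose that $\rho(n)=b<\infty$. Take $c$ with $Q(n,b,c)$, and instantiate $z$ by the numeral of $\langle b,c\rangle$. If $b=0$, then $\kappa_{12}$ gives a cut-free proof of $\goal(\bar n)$. If $b\ge1$, use $\kappa_{13}$ with the numeral of $\gamma(b)$ for $k$. Its first two body atoms have cut-free proofs, and the third has a $b$-proof. Thus $\delta_P(\goal(\bar n))\le\rho(n)$.

Conversely, let $\goal(\bar n)$ be $b'$-provable. By Lemma~\ref{lem:inv}, it is the head of an instance of $\kappa_{12}$, $\kappa_{13}$ or $\kappa_{14}$ whose body atoms are $b'$-provable. Lemma~\ref{lem:fin} excludes $\kappa_{14}$, and shows that the term for $z$ is convertible to the numeral of some $\langle b,c\rangle$. The $\mathsf f$-atom shows that $F(n,\langle b,c\rangle)\neq0$, so $\rho(n)\le b$. In the case of $\kappa_{12}$ we have $b=0\le b'$. In the case of $\kappa_{13}$ we have $b\ge1$, and the term for $k$ is convertible to the numeral of $\gamma(b)$. Lemma~\ref{lem:cons} then gives $b=\alpha(\gamma(b))\le b'$. In both cases $\rho(n)\le b'$.
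\end{proof}

We end with the consequences for theory exploration.

\begin{corollary}
\begin{enumerate}
\item For every $b$ there is a program whose goals $\goal(\bar n)$ all have cut depth $b$ or $b+1$, and for which the set of $n$ with cut depth $b$ is r.e.-complete. For $b=0$, this is also the set of $n$ for which $\goal(\bar n)$ has a cut-free proof.
\item There is a program for which no total computable function of $n$ bounds the cut depths of the provable goals $\goal(\bar n)$.
\item Consider any algorithm that, given a goal of the program in (2), halts with a finite list of formulae. Then some provable goal has no proof in which all cut formulae are instances of subformulae of the list produced for it.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), let $\rho(n)$ be $b$ if the $n$-th Turing machine halts, and $b+1$ otherwise. For (2), let $\rho(n)$ be the running time of that machine, or $\infty$ if it does not halt. A computable bound would decide the halting problem. Both functions are upper semicomputable, so Theorem~\ref{thm:main} applies. If (3) failed, the largest measure on the list would be a bound of the kind that (2) excludes.
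\end{proof}

\section{Conclusions, Related and Future Work}\label{sec:concl}

\citet{KRB20} separated cut-free \CLJ{} from \CLJ{} with a cut on a universally quantified atom. We have shown that each further quantifier alternation in cut formulae proves new goals, already for one fixed program. We have also shown that the cut depths of a family of goals can follow any upper semicomputable pattern, and no other.

In cyclic proof systems, \citet{OBT21} and \citet{OK22} show that cut is needed, and \citet{SNK20} show that one particular restriction on cut formulae loses theorems. In arithmetic, the need for induction formulae of unbounded quantifier complexity follows from G\"odel's second incompleteness theorem; see \citet{HW18}, and \citet{Das20} for cyclic arithmetic. Those arguments rely on induction over the natural numbers. \CLJ{} has neither induction nor case analysis on terms, and our separating goals are atoms of a Horn program.

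Several of our tools come from earlier work. Clauses $\kappa_3$ and $\kappa_4$ adapt the combinator example of \citet{Statman79}. The formulae $R_j$ and the map in Lemma~\ref{lem:lift} are the jump of Gentzen and Solovay; see \citet{Pudlak98} and \citet{Buss12}. \citet{Zhang91}, \citet{Gerhardy05} and \citet{Buss15} showed that quantifier alternation governs the cost of cut elimination. Lemma~\ref{lem:game} is a form of that fact, in the style of the games of \citet{PB95}. These results concern the length of proofs, whereas ours concern their existence.

Combs with teeth of tower length were used by \citet{KP12} to separate the orders of recursion schemes; see also \citet{Kobayashi13}. The order of a scheme corresponds to the nesting of implications, which bounded alternation leaves free, so their pumping lemmas do not yield Theorem~\ref{thm:growth}. The evaluation of recursion in finite monotone domains is a standard technique in that area \citep{SW15}. Reading guarded hypotheses by step indices goes back to \citet{Nakano00}, and was applied to Horn clauses by \citet{BKL19}.

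Some questions remain open. We have located the depth of the particular goal $\all(0,\bar k)$ only between $k-1$ and $k+1$; we expect the value $k+1$. This gap does not affect Theorem~\ref{thm:main}, but it means that the program built there depends on a finite table for $\gamma$ that we have not computed. We have also not treated classical coinductive calculi. Finally, it would be useful to find natural classes of programs for which cut depth is bounded, since those are the classes on which theory exploration with shallow lemmas could be complete.

\end{document}
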